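\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Extended commonality of paths and cycles via Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $t_H(W)$ for the homomorphism density of a graph $H$ in a bounded symmetric
measurable function $W:[0,1]^2\to\mathbb{R}$, and put $p=t_{K_2}(W)$. Kim and Lee proved
that $t_H(W)+t_H(1-W)\geq p^{e(H)}+(1-p)^{e(H)}$ for all paths and cycles $H$, thereby
answering questions of Sidorenko and of Behague, Morrison, and Noel. Their argument combines
an expansion over even subgraphs, the spectral theorem, and Schur convexity.

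We give a short proof of the full theorem that needs none of these. It uses only the
fundamental theorem of calculus and the Cauchy--Schwarz inequality, and it also yields a
stability estimate.
\end{abstract}

\section{Introduction}

A \emph{kernel} is a function $W:[0,1]^2\to\mathbb{R}$ that is symmetric, bounded, and
measurable. It is a \emph{graphon} if its values lie in $[0,1]$. The \emph{homomorphism
density} of a graph $H$ in a kernel $W$ is
\[
  t_H(W):=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}W(x_i,x_j)\prod_{i\in V(H)}dx_i ;
\]
see~\cite{L12} for background. One calls $H$ \emph{common} if
$t_H(W)+t_H(1-W)\geq 2^{1-e(H)}$ for all graphons~$W$, where $e(H)=|E(H)|$. In finite terms,
no red-blue colouring of a large complete graph has substantially fewer monochromatic copies
of $H$ than a random one.

Not every graph is common, as Sidorenko~\cite{Sid89} and Thomason~\cite{Thom89} showed, but
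triangles~\cite{G59}, paths~\cite{BR65,MS59}, and all cycles~\cite{Sid89} are. Kim and
Lee~\cite{KL} strengthened these classical results in two ways at once: their bound takes
the edge density into account, and it allows $W$ to take arbitrary real values. The purpose
of this note is to give a simpler proof of their theorem.

\begin{theorem}[Kim and Lee~\cite{KL}]\label{thm:main}
If $H$ is a path or a cycle with $m$ edges and $W$ is a kernel with $t_{K_2}(W)=p$, then
\begin{equation}\label{eq:main}
  t_H(W)+t_H(1-W)\geq p^m+(1-p)^m .
\end{equation}
\end{theorem}

When the right-hand side is expanded in powers of $p-1/2$, the odd powers cancel, the even
powers have positive coefficients, and the constant term is $2^{1-m}$. This gives the
following.

\begin{corollary}[\cite{KL}]\label{cor:common}
Every path or cycle $H$ satisfies $t_H(W)+t_H(1-W)\geq 2^{1-e(H)}$ for all kernels $W$.
\end{corollary}

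As recounted in~\cite{KL}, Sidorenko~\cite{Sid89,Sid96} had obtained
Corollary~\ref{cor:common} for cycles, even paths, and certain odd paths, and had asked about
the remaining odd paths. For odd cycles and graphons, \eqref{eq:main} was a conjecture of
Behague, Morrison, and Noel~\cite[Conjecture~9.7]{BMN22}. More recently, Im, Kim, and
Yang~\cite{IKY} sharpened~\eqref{eq:main} for odd cycles and graphons with $p\geq 2/3$, by a
considerably longer spectral argument.

\medskip

The proof in~\cite{KL} expands the left-hand side of~\eqref{eq:main} over all subgraphs of
$H$ with an even number of edges and groups them by size. The spectral theorem turns each
group into the expected value of a complete homogeneous symmetric polynomial in independent
random variables, and a Schur convexity inequality bounds this polynomial from below.

We instead move from $W$ to $W-1$ through the kernels $W-s$ and differentiate in $s$. Only
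subgraphs missing a \emph{single} edge then appear. Their average density is, for odd $m$, an
average of even moments of self-adjoint operators, and Cauchy--Schwarz bounds such moments
from below.

Several ingredients have earlier sources. Deriving odd cycles from even paths is an idea of
Sidorenko~\cite{Sid89}, and Kim and Lee also pass from cycles to paths by deleting an edge.
The even case of Theorem~\ref{thm:key} below is well known (see~\cite{CGW89,ES82}), and its
odd case for paths is the instance $2d=m-1$ of~\cite[Theorem~2.2]{KL}. The argument for
Lemma~\ref{lem:CS} is the standard log-convexity of even walk counts; compare~\cite{DG03,L11}.
Identity~\eqref{eq:HG} is the two-point Hermite--Genocchi formula for divided
differences~\cite{dB05}, whose many-variable relatives are used in~\cite{KL},
following Barvinok~\cite{Bar05}, and in~\cite{IKY}. Our contribution is to notice that the
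single-edge case already implies the whole theorem, and to prove that case directly. None of
the results just cited is assumed below.

\section{Preliminaries}\label{sec:prelim}

We write $P_m$ and $C_m$ for the path and the cycle with $m$ edges, so $P_0$ is a single
vertex. The graph $H\setminus e$ is obtained from $H$ by removing the edge $e$ and keeping
all vertices. We use the convention $0^0=1$.

Let $W$ be a kernel. By the product rule, the polynomial $s\mapsto t_H(W-s)$ has derivative
$-\sum_{e\in E(H)}t_{H\setminus e}(W-s)$. If $e(H)$ is odd, then $t_H(1-W)=-t_H(W-1)$, and so
\begin{equation}\label{eq:shift}
  t_H(W)+t_H(1-W)=t_H(W)-t_H(W-1)=\int_0^1\sum_{e\in E(H)}t_{H\setminus e}(W-s)\,ds .
\end{equation}
This reduces Theorem~\ref{thm:main} to the following statement, in which the complementary
kernel no longer appears.

\begin{theorem}\label{thm:key}
Let $H$ be a path or a cycle with $m$ edges and let $U$ be a kernel with $t_{K_2}(U)=u$.
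\begin{enumerate}
  \item[(i)] If $m$ is even, then $t_H(U)\geq u^m$.
  \item[(ii)] If $m$ is odd, then $\sum_{e\in E(H)}t_{H\setminus e}(U)\geq m\,u^{m-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:key}]
For even $m$, apply (i) to $W$ and to $1-W$ and add. For odd $m$, apply (ii) to $U=W-s$,
which has edge density $p-s$. Then~\eqref{eq:shift} gives
\[
  t_H(W)+t_H(1-W)\geq\int_0^1 m(p-s)^{m-1}\,ds=p^m+(1-p)^m. \qedhere
\]
\end{proof}

We record two standard facts about a kernel $U$. First, $(Af)(x):=\int_0^1U(x,y)f(y)\,dy$
defines a bounded self-adjoint operator on the real Hilbert space $L^2[0,1]$, and
\begin{equation}\label{eq:path}
  t_{P_j}(U)=\ip{\one}{A^j\one}\qquad\text{for all } j\geq 0,
\end{equation}
where the constant function $\one$ is a unit vector. Second, for $k\geq 2$, let
\[
  U_k(x,y):=\int_{[0,1]^{k-1}}U(x,z_1)U(z_1,z_2)\cdots U(z_{k-1},y)\,dz_1\cdots dz_{k-1}.
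\]
Two $k$-edge paths form $C_{2k}$ when glued at both ends and $P_{2k}$ when glued at one end.
Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:cycle}
  t_{C_{2k}}(U)=\int_0^1\!\!\int_0^1U_k(x,y)^2\,dy\,dx
  \geq\int_0^1\Big(\int_0^1U_k(x,y)\,dy\Big)^2dx=t_{P_{2k}}(U).
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

It remains to prove Theorem~\ref{thm:key}. The only case that calls for an idea is that of
odd paths, where removing an edge leaves two components. To see what to do, take $H=P_3$ and
let $d_U:=A\one$ be the degree function of $U$. The sum in (ii) is then an average of squares:
\[
  2t_{P_2}(U)+t_{K_2}(U)^2=3\int_{[0,1]^3}\big(r\,d_U(x)+(1-r)\,d_U(y)\big)^2\,dx\,dy\,dr .
\]
The same happens for longer paths if we give each component its own variable. Define operators
on $L^2([0,1]^2)$ by
\[
  (Lf)(x,y):=\int_0^1U(x,z)f(z,y)\,dz,\qquad (Rf)(x,y):=\int_0^1U(y,z)f(x,z)\,dz .
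\]
Thus $L$ and $R$ apply $A$ in the first and the second variable, respectively. They are
bounded and self-adjoint, and they commute by Fubini's theorem. We again write $\one$ for the
constant function on $[0,1]^2$.

\begin{lemma}\label{lem:moment}
For $r\in[0,1]$, the self-adjoint operator $T_r:=rL+(1-r)R$ satisfies
$\ip{\one}{T_r\one}=t_{K_2}(U)$. Moreover, for every $m\geq 1$,
\[
  \sum_{e\in E(P_m)}t_{P_m\setminus e}(U)=m\int_0^1\ip{\one}{T_r^{m-1}\one}\,dr .
\]
\end{lemma}

\begin{proof}
We have $(L^iR^j\one)(x,y)=(A^i\one)(x)\,(A^j\one)(y)$, so
$\ip{\one}{L^iR^j\one}=t_{P_i}(U)\,t_{P_j}(U)$ by~\eqref{eq:path}. The cases $i+j=1$ give the
first claim. Removing the $(i+1)$th edge of $P_m$ leaves disjoint copies of $P_i$ and
$P_{m-1-i}$, so the sum in the second claim equals $\sum_{i+j=m-1}\ip{\one}{L^iR^j\one}$. Now
\begin{equation}\label{eq:HG}
  \sum_{i+j=m-1}a^ib^j=m\int_0^1\big(ra+(1-r)b\big)^{m-1}\,dr ,
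\end{equation}
as both sides equal $(a^m-b^m)/(a-b)$ for real $a\neq b$. This is an identity of polynomials
in $a$ and $b$, so we may substitute the commuting operators $a=L$ and $b=R$.
\end{proof}

The next lemma supplies the lower bound in every case.

\begin{lemma}\label{lem:CS}
Let $T$ be a bounded self-adjoint operator on a real Hilbert space and let $v$ be a unit
vector. Then, for every integer $k\geq 0$,
\[
  \ip{v}{T^{2k}v}\geq\|Tv\|^{2k}\geq\ip{v}{Tv}^{2k}.
\]
\end{lemma}

\begin{proof}
The second inequality is Cauchy--Schwarz. Put $b_j:=\|T^jv\|$, so that $b_0=1$ and the first
inequality reads $b_k^2\geq b_1^{2k}$. This is clear if $b_1=0$. Otherwise, use
Cauchy--Schwarz again to get
\[
  b_j^2=\ip{T^{j-1}v}{T^{j+1}v}\leq b_{j-1}b_{j+1}\qquad\text{for all } j\geq 1.
\]
By induction, every $b_j$ is positive and $b_{j+1}/b_j\geq b_1/b_0=b_1$. Hence
$b_k\geq b_1^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
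By~\eqref{eq:path} and Lemma~\ref{lem:CS} with $T=A$ and $v=\one$, we have
$t_{P_{2k}}(U)\geq u^{2k}$ for all $k\geq 0$. This is (i) for paths, and (i) for cycles follows
by~\eqref{eq:cycle}. It also gives (ii) for cycles, since $C_m\setminus e$ is the even path
$P_{m-1}$ for each of the $m$ edges $e$. Finally, if $H=P_m$ with $m$ odd, then
Lemma~\ref{lem:moment} and Lemma~\ref{lem:CS} with $T=T_r$ and $v=\one$ give
\[
  \sum_{e\in E(P_m)}t_{P_m\setminus e}(U)=m\int_0^1\ip{\one}{T_r^{m-1}\one}\,dr
  \geq m\int_0^1\ip{\one}{T_r\one}^{m-1}\,dr=m\,u^{m-1}. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Stability}\label{sec:stability}

Kim and Lee also showed that near-equality in~\eqref{eq:main} forces the degree function of
$W$ to be nearly constant. A result of this kind follows from our proof if we keep the middle
term in Lemma~\ref{lem:CS}. Let $\sigma^2:=t_{P_2}(W)-t_{K_2}(W)^2$ be the variance of $d_W$.

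\begin{theorem}\label{thm:stab}
If $H$ is a path or a cycle with $m\geq 2$ edges and $W$ is a kernel with $t_{K_2}(W)=p$, then
\[
  t_H(W)+t_H(1-W)\geq p^m+(1-p)^m+\frac{m}{3}\big(p^{m-2}+(1-p)^{m-2}\big)\sigma^2 .
\]
\end{theorem}

\begin{proof}
Let $U$ be $1-W$ or $W-s$ for some $s\in[0,1]$, and let $u=t_{K_2}(U)$. Then $d_U$ has mean
$u$ and variance $\sigma^2$. Since $A\one=d_U$ and $(T_r\one)(x,y)=r\,d_U(x)+(1-r)\,d_U(y)$,
\[
  \|A\one\|^2=u^2+\sigma^2\qquad\text{and}\qquad
  \|T_r\one\|^2=u^2+\big(r^2+(1-r)^2\big)\sigma^2 .
\]
Note that $\int_0^1(r^2+(1-r)^2)\,dr=2/3$ and that $(u^2+\tau)^k\geq u^{2k}+ku^{2k-2}\tau$
for $\tau\geq 0$ and $k\geq 1$. Using the first inequality of Lemma~\ref{lem:CS} in the proof
of Theorem~\ref{thm:key} therefore gives
\begin{align*}
  t_H(U)&\geq u^m+\frac{m}{2}\,u^{m-2}\sigma^2 &&\text{if $m$ is even,}\\
  \sum_{e\in E(H)}t_{H\setminus e}(U)&\geq m\,u^{m-1}+\frac{m(m-1)}{3}\,u^{m-3}\sigma^2
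  &&\text{if $m$ is odd.}
\end{align*}
For even $m$, add the bounds for $U=W$ and $U=1-W$. For odd $m$, insert the bound for $U=W-s$
into~\eqref{eq:shift} and use
$\int_0^1(p-s)^{m-3}\,ds=\big(p^{m-2}+(1-p)^{m-2}\big)/(m-2)$. The nonnegative quantity
$\big(p^{m-2}+(1-p)^{m-2}\big)\sigma^2$ then appears with coefficient $m/2$ or
$m(m-1)/(3(m-2))$, respectively, and both exceed $m/3$.
\end{proof}

In the present notation, \cite[Theorem~4.2]{KL} says that the two sides of~\eqref{eq:main}
differ by at least $(m-1)2^{3-m}\sigma^2$. As $p^{m-2}+(1-p)^{m-2}\geq 2^{3-m}$,
Theorem~\ref{thm:stab} loses at most a factor of $3$ against this bound. For fixed
$p\neq 1/2$, it gains a factor that is exponential in $m$.

\end{document}
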